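\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\BR}{\mathrm{BR}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}

\title{What Do Decisions Reveal When Actions Have Dials?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gans and Holden (2026) prove that, with finitely many actions in general position, a principal's decisions at all beliefs reveal its payoffs up to one scale for each block of actions. This paper extends their theorem to action sets that combine discrete options with continuous settings, and determines how far the extension goes. Each block keeps a single scale. The only further freedom is a weight along each arc of separating actions. When actions have dimension at most $k$ and beliefs have dimension $d\ge2$, this representation holds generically if and only if $d\ge k+2$ or $d=k+1\ge4$. In every other case it fails on an open set of payoffs, whatever the range of beliefs.

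\medskip\noindent\textit{Keywords:} alignment, revealed preference, identification, value of information, elicitation.
\end{abstract}

\section{Introduction}

Many delegated choices have a discrete part and a continuous part. An AI that guards a network decides whether to call a person and, if it does not, how far to throttle traffic. An AI that buys supplies picks a vendor and then a quantity. Suppose that we know what the principal would do at each belief that the AI can hold. What have we learned about the principal's payoffs, and so about the evidence that it would want?

Gans and Holden (2026, Theorem 1) answer this question for a finite set of actions in general position. Some actions separate others, and they cut the action set into blocks. Decisions identify payoffs inside each block up to a positive scale, and leave the scales free. Payoffs are thus identified up to one affine transformation exactly when no action separates.

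This conclusion cannot hold for all infinite action sets. If the action is a report of a belief over three states, no action separates, yet all strictly proper scoring rules induce the same reports. I show that failures of this kind are a matter of dimension, and I find all the dimensions in which they are robust. In the others the block theorem survives, with one new ingredient.

\subsection{An example}

The state is $\omega\in\{-1,0,1\}$, and the AI can hold any belief with full support. It sets a dial $t\in[-1,1]$, and the principal loses $(t-\omega)^2$. The best setting is the mean of $\omega$. Write $V(t)$ for the vector of payoffs. An objective with $S'(t)=\mu(t)V'(t)$ makes the same decisions for every positive function $\mu$, so a whole function is unidentified.

Now let the AI also defer to a person, an action $c$ that costs $3/4$. The principal defers when the variance exceeds $3/4$, and it switches directly between $t$ and $c$ at some belief exactly when $|t|<1/2$. An objective that reproduces these switches has
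\[
S(t)-S(c)=\lambda(t)\,[V(t)-V(c)]\qquad\text{for }|t|<1/2 .
\]
Taking the objective to be smooth for the moment, differentiation gives
\[
\lambda'(t)\,[V(t)-V(c)]+[\lambda(t)-\mu(t)]\,V'(t)=0 .
\]
The vector $V(t)-V(c)$ is quadratic in $\omega$ and $V'(t)$ is affine, so $\lambda$ is constant and $\mu=\lambda$. Deferring and the settings in $[-1/2,1/2]$ form a block with a single scale, although three actions never tie. Each of the other optimal settings is chosen on a segment that cuts the triangle of beliefs in two. These settings form two \emph{chains}, on which $\mu$ remains free.

In the finite examples of Gans and Holden, a cautious action hides the relative scale. Here it reveals the relative scale, and a somewhat cheaper cautious action would reveal it over a wider interval.

\subsection{Results}

Theorem~\ref{thm:rep} describes all the objectives that make the principal's decisions. The action set can have any dimension, several components, boundaries and corners. Payoffs need not be concave, and objectives need not be differentiable. Under a condition of general position, there is one free number for each block and one free measure for each chain, and nothing else is free. For finite action sets the condition is weaker than that of Gans and Holden, so their theorem is a special case.

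Theorem~\ref{thm:dim} says when the condition is generic. With actions of dimension at most $k$ and beliefs of dimension $d\ge2$, it is generic if
\begin{equation}\label{eq:dim}
d\ge k+2\qquad\text{or}\qquad d=k+1\ge4 .
\end{equation}
Otherwise the conclusion of Theorem~\ref{thm:rep} itself fails on an open set of payoffs. When all beliefs with full support are possible, one dial thus requires four states, two dials require five, and $k\ge3$ dials require $k+2$. Corollary~\ref{cor:test} extends the criterion of Gans and Holden for when decisions settle a choice of evidence.

\subsection{Related literature}

The closest work is Gans and Holden (2026), from which I take the model, the notions of separation and block, and the idea of summing gains along a tree. Their supplement also notes, after Morris and Ui (2004), that marginal payoffs can be reweighted when actions form an interval and payoffs are strictly concave. For finite action sets, Frongillo and Kash (2021) describe the scores that elicit a simple power diagram, and P\k{e}ski and Stewart (2025) use the cut vertices of the graph of adjacent actions. The finite case is closely tied to deformations of polytopes, where triangles force equal scales (Shephard 1963; see Padrol and Poullot 2025 for recent criteria).

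For continuous actions, the literature on elicitation supplies local results. The weights on a chain are those of Osband (1985) and Schervish (1989), and the freedom when $k\ge d$ is that of Savage (1971). Fissler and Ziegel (2016) give the first-order and integrability conditions for vector reports. In geometry, the solutions of these conditions are Combescure transforms (Dajczer and Tojeiro 2003), and the exception $(k,d)=(2,3)$ comes from the classical transforms of a conjugate net. The frame equations in Lemma~\ref{lem:stiff}, and their reduction to a Frobenius system, are those studied by Jenssen and Kogan (2009) for conservation laws.

The contributions here are the global representation and the sharp condition \eqref{eq:dim}. They require carrying a scale across moving switches and across the singularities of the set of optimal actions. For that purpose I replace the graph of margins by the set of optimal lotteries, and decompose it at its cut points in the manner of Whyburn (1942).

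\section{Model}

There are finitely many states. The \emph{range} $Q$ is a convex set of beliefs, open in its affine hull, of dimension $d\ge1$. Payoff vectors matter only through their projections on the span of $Q$, which I identify with $\R^{d+1}$. The action set $A\subset\R^N$ is compact, and the principal's payoff function $V:A\to\R^{d+1}$ is continuous. Action $a$ has expected payoff $V(a)\cdot q$ at belief $q$. For a bounded $W:A\to\R^{d+1}$, let $W^*(q)=\sup_aW(a)\cdot q$, and let $\BR_W(q)$ be the set of maximizers. Let $A_Q=\bigcup_{q\in Q}\BR_V(q)$. Functions of the belief are extended homogeneously to the open cone over $Q$, so that $\nabla V^*(q)$, where it exists, is the optimal payoff vector.

\paragraph{Objectives.} An \emph{objective} is a bounded $S:A\to\R^{d+1}$ that has a maximizer at each belief in $Q$ and whose restriction to $A_Q$ is continuous. Every continuous $S$ qualifies. The objective is \emph{aligned} if $\BR_S(q)\subseteq\BR_V(q)$ for all $q\in Q$. It is \emph{exact} if $S=\lambda V+\beta$ on $A_Q$ for some $\lambda>0$ and $\beta\in\R^{d+1}$.

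\paragraph{Evidence.} An \emph{experiment} $E$ at $q\in Q$ produces finitely many posteriors $q_s\in\cl Q$, with probabilities $P(s)$ and mean $q$. Its value under $W$ is $I_W(E,q)=\sum_sP(s)W^*(q_s)-W^*(q)$.

\paragraph{Tame problems.} Call a set or function \emph{tame} if it is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. The class includes finite unions of polytopes and balls, functions that are real analytic near a compact box, and everything built from these by algebraic operations, maxima, powers, exponentials and logarithms. Throughout, $A$ and $V$ are tame. So is $Q$, except that $Q$ can be any range when $A$ is finite.

\section{What decisions reveal}

\subsection{General position}

A \emph{homothety} is a map $x\mapsto\lambda x+\beta$, and $\lambda\in\R$ is its scale. A smooth surface in $\R^{d+1}$ of dimension at least two is \emph{stiff} if, on each connected open piece of it, every continuous map to $\R^{d+1}$ whose distributional partial derivatives are tangent to the surface is a homothety. Stiffness fails, for instance, for the payoff vectors of two dials whose payoffs add up, since each dial can be rescaled on its own. Lemma~\ref{lem:stiff} gives a sufficient condition in terms of finitely many derivatives.

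A \emph{regular branch} is a smooth function of the belief, defined locally, whose Hessian has constant rank $j$ and whose gradient, if $j\ge2$, maps small open sets onto stiff surfaces. The rank counts the dials that respond to the belief. A belief with several optimal actions is a \emph{regular switch} if two things are true near it. First, $V^*=\max\{f_1,f_2\}$ for regular branches with $\nabla f_1\ne\nabla f_2$. Second, those of the two Hessians that are not zero restrict to linearly independent bilinear forms on each tangent space of $\{f_1=f_2\}$.

\begin{assumption}\label{ass}
(i) At each belief in $Q$, the payoff vectors of the optimal actions are distinct and are the vertices of a polytope whose two-dimensional faces are triangles. (ii) Outside a tame set of dimension at most $d-1$, each belief in $Q$ has a neighborhood on which $V^*$ is a regular branch. (iii) Outside a tame set of dimension at most $d-2$, each belief in $Q$ with several optimal actions is a regular switch.
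\end{assumption}

The example satisfies the assumption. When $A$ is finite, all Hessians vanish and only (i) has content. Part (i) follows from Assumption~1 of Gans and Holden, under which each action in $A_Q$ gives its own vertex of $\conv V(A)$ and any three actions that are optimal together span a face. It is strictly weaker, since it allows six tied actions to form an octahedron.

\subsection{Separating actions, blocks and chains}

Let $a,b,c\in A_Q$ be distinct. The beliefs in $Q$ at which $a$ is strictly better than $c$ form a nonempty convex set, and likewise for $b$. Say that $c$ \emph{separates} $a$ and $b$ if these two sets lie in different components of $\{q\in Q:c\notin\BR_V(q)\}$. An action \emph{separates the range} if this last set is disconnected, that is, if the action separates some pair. A \emph{block} is a maximal subset of $A_Q$ that has at least two members and in which no pair is separated by any action. In the setting of Gans and Holden, these definitions agree with theirs.

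A \emph{chain} $J$ is an arc of actions $c_J(t)$, $0<t<\ell_J$, each of which belongs to no block and separates the earlier actions of the arc from the later ones. Its payoff vectors are required to form a smooth curve of finite length, parametrized by arc length. Let $m_J(t)=\frac{d}{dt}V(c_J(t))$ be the marginal payoff. A \emph{weight} on $J$ is a finite positive measure on $(0,\ell_J)$ with full support and no atoms.

For a block $X$, let $\phi_X(E,q)$ be the principal's value of $E$ when it must choose from $X$. For a point of a chain, let $\phi_{J,t}(E,q)$ be the value of $E$ in the problem with the two payoff vectors $m_J(t)$ and $0$, in which the question is whether to turn the dial further. These values are nonnegative.

\subsection{The representation}

\begin{theorem}\label{thm:rep}
Let Assumption~\ref{ass} hold. There are finitely many blocks $X$ and finitely many disjoint chains $J$, which together contain all but finitely many actions of $A_Q$, such that the following hold.
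\begin{enumerate}
\item[(a)] An objective $S$ is aligned if and only if $\BR_S(q)\subseteq A_Q$ for all $q\in Q$ and there are scales $\lambda_X>0$ and weights $\mu_J$ with
\begin{align}
S(a)-S(b)&=\lambda_X\,[V(a)-V(b)]&&\text{for all }a,b\in X,\label{eq:block}\\
S(c_J(t))-S(c_J(s))&=\int_s^tm_J\,d\mu_J&&\text{for all }0<s<t<\ell_J .\label{eq:chain}
\end{align}
In that case the scales and weights are unique, and $\BR_S=\BR_V$ on $Q$. Any scales and weights are those of some aligned objective.
\item[(b)] For an aligned objective and any experiment $E$ at $q\in Q$,
\[
I_S(E,q)=\sum_X\lambda_X\,\phi_X(E,q)+\sum_J\int_0^{\ell_J}\phi_{J,t}(E,q)\,d\mu_J(t).
\]
The principal's own value is obtained with $\lambda_X=1$ and Lebesgue measure.
\item[(c)] All aligned objectives are exact if and only if no action separates the range.
\end{enumerate}
\end{theorem}

Three things tie scales together: three-way ties, as in the finite case; switches that move with a dial, as in the example; and interaction among two or more dials, which is what stiffness expresses. The proof shows that they account for every optimal lottery outside the chains. It also shows that the payoff vectors of optimal lotteries form a contractible set. An action at which the scale changes must then cut that set globally, and so separate the range.

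\section{How many dials?}

\begin{theorem}\label{thm:dim}
Let $Q$ be a tame range of dimension $d\ge2$, and let $k\ge0$.
\begin{enumerate}
\item[(a)] Suppose that \eqref{eq:dim} holds. Let $A$ be any compact tame set of dimension at most $k$, let $V_0$ be any continuous tame payoff function, and let $n\ge\max\{2d+3,11\}$. Then $V_0+p$ satisfies Assumption~\ref{ass} for all polynomial maps $p:\R^N\to\R^{d+1}$ of degree at most $n$ whose coefficients lie outside a closed set of Lebesgue measure zero.
\item[(b)] Suppose that \eqref{eq:dim} fails, so that $k\ge d$ or $(k,d)\in\{(1,2),(2,3)\}$. There are a set $A$, made of one or two boxes of dimension at most $k$, and a payoff function $V_0$, polynomial on each box, with the following property. For every smooth $V$ close enough to $V_0$ in $C^3$, no action separates the range, and some smooth aligned objective is not exact.
\end{enumerate}
\end{theorem}

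The three failures have different causes. If $k\ge d$, the action can encode the belief. If $(k,d)=(2,3)$, the beliefs that support an action give a two-dimensional family of second derivatives of payoffs, which can be diagonalized together, and the two resulting directions can carry different scales. Simultaneous diagonalization is still possible when $d=k+1\ge4$, but unequal scales then generically violate an integrability condition. If $(k,d)=(1,2)$, the scale can drift along a switch between two options that each have a dial.

\section{When decisions are enough}

Following Gans and Holden, say that decisions \emph{settle} the choice from a finite menu of experiments at $q$ if one of them is optimal for every aligned objective.

\begin{corollary}\label{cor:test}
Under Assumption~\ref{ass}, decisions settle the choice if and only if one experiment on the menu maximizes $\phi_X(\cdot,q)$ for every block and $\phi_{J,t}(\cdot,q)$ for every point of every chain.
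\end{corollary}

\begin{proof}
Sufficiency is immediate from Theorem~\ref{thm:rep}(b). If $E'$ has a higher value than $E$ in some block, an objective with a large enough scale on that block prefers $E'$. If $E'$ has a higher value at a point of a chain, it does so on an interval by continuity, and an objective with enough weight on that interval prefers $E'$. Such aligned objectives exist by Theorem~\ref{thm:rep}(a).
\end{proof}

\section{Conclusion}

The block theorem does not depend on the action set being finite. It depends on beliefs being rich enough relative to actions, and \eqref{eq:dim} is the exact requirement. When it is met, a designer facing generic payoffs needs to look only for separating actions. When it is not, their absence gives no assurance that the AI will value evidence correctly. The proofs use tameness to keep the number of pieces finite, and they use continuity of the objective on the chosen actions. I make no claim without these two conditions.

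\appendix
\section{Proofs}

Assumption~\ref{ass} is in force through the proof of Theorem~\ref{thm:rep}. That theorem is trivial if $A_Q$ is a single action, so suppose that it is not.

\paragraph{Notation.} Let $F(q)=\conv V(\BR_V(q))$, which is the subdifferential of $V^*$ at $q$ and is upper hemicontinuous in $q$. The \emph{frontier} $F=\bigcup_{q\in Q}F(q)$ is bounded and tame. For $x\in F$, let $R_x=\{q\in Q:x\in F(q)\}$. Say that $y$ \emph{beats} $x$ at $q$ if $y\cdot q>x\cdot q$. Two homotheties that agree at two points are equal.

\paragraph{Four facts.}
\emph{Fact 1} (van den Dries 1998; van den Dries and Miller 1994, 1996). Sets defined from tame sets by first-order formulas are tame. A tame set $T$ is locally connected, has finitely many components, and, if nonempty, has $\dim(\cl T\setminus T)<\dim T$. It can be partitioned into finitely many cells, each with a tame analytic chart, on which a given tame function is analytic. It is tamely homeomorphic to a union of open simplices of a finite complex, in such a way that finitely many given tame subsets are unions of simplices. If $T\subseteq\R^a\times\R^b$, its fiber over $p\in\R^b$ has dimension at most $\dim T-b$ for all $p$ outside a closed null set, where negative dimension means empty. A tame set of codimension two or more contains no set that disconnects a ball. A bounded tame arc has finite length, is smooth outside a finite set, and has a limiting unit tangent at each end.

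\emph{Fact 2. The map $V$ is a homeomorphism from $A_Q$ onto a closed subset of $F$.} Indeed, if $V(a_n)\to x\in F(q)$, any limit point $a$ of the $a_n$ has $V(a)=x$. It is therefore optimal at $q$, and unique by Assumption~\ref{ass}(i). Until the end of the proof of Theorem~\ref{thm:rep}, I identify each action in $A_Q$ with its payoff vector. The other points of $F$ are \emph{mixtures}.

\emph{Fact 3. If $a_n\in\BR_V(q+\varepsilon_nz_n)$, with $\varepsilon_n\downarrow0$, $z_n\to z$ and $a_n\to a$, then $a$ maximizes $b\cdot z$ over $b\in\BR_V(q)$.} Indeed $a\in\BR_V(q)$, and each such $b$ has $a_n\cdot q\le b\cdot q$ and hence $a_n\cdot z_n\ge b\cdot z_n$.

\emph{Fact 4. Let $q(u)$ be smooth, and let $a(u)\in A_Q\cap\BR_S(q(u))$ be continuous. Then $S^*(q(u))$ is $C^1$ with differential $S(a(u))\cdot dq$, and $q\cdot dS(a(u))=0$ in the sense of distributions.} Indeed, $S^*(q(u'))-S^*(q(u))$ lies between $S(a(u))\cdot(q(u')-q(u))$ and $S(a(u'))\cdot(q(u')-q(u))$. The last claim is the product rule.

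\subsection*{The tree of blocks and chains}

\begin{lemma}\label{lem:sides}
Let $x\in F$. For $y\in F\setminus\{x\}$, let $D_y$ be the set of beliefs in $Q$ at which $y$ beats $x$. Then $y$ and $y'$ lie in the same component of $F\setminus\{x\}$ if and only if $D_y$ and $D_{y'}$ lie in the same component of $Q\setminus R_x$. If they do not, there is no belief in $\cl Q$ at which both beat $x$.
\end{lemma}

\begin{proof}
Each $D_y$ is convex. It is nonempty because $y-x\ne0$ is nonnegative at some point of the open cone over $Q$. If $y'$ is near $y$, then $D_{y'}$ meets $D_y$. So the component that contains $D_y$ is locally constant in $y$, which gives one direction.

For the other, let $U$ be the component of $y$, which is open and closed in $F\setminus\{x\}$. For $q\notin R_x$, the convex set $F(q)$ lies in $U$ or misses $U$. By upper hemicontinuity, the same alternative holds throughout each component of $Q\setminus R_x$. It therefore suffices to show that $F(q)\subseteq U$ for $q\in D_y$, and to apply this to both $y$ and $y'$.

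Take $q_0\in R_y$. The beliefs $q_t=(1-t)q_0+tq$, $0<t\le1$, lie in $D_y$. Any $w_t\in F(q_t)$ has $w_t\cdot q_0\le y\cdot q_0$, and so $w_t\cdot q\ge y\cdot q$. A limit point of $w_t$ as $t\to0$ thus lies in $\{w\in F(q_0):w\cdot q\ge y\cdot q\}$. This convex set contains $y$ and not $x$, so it lies in $U$. Hence $F(q_t)\subseteq U$ for some $t>0$, and so for $t=1$.

The last statement holds because strict inequalities at a belief in $\cl Q$ persist at nearby beliefs in $Q$.
\end{proof}

An action therefore separates two others exactly when its removal disconnects them in $F$. The next proof uses a version of Minty's (1962) parametrization of a monotone graph.

\begin{lemma}\label{lem:contract}
The frontier is contractible.
\end{lemma}

\begin{proof}
In this proof, identify $\aff Q$ with $\R^d$, and regard a payoff vector $x$ as an affine function with slope $\nabla x\in\R^d$. Let $B\ge0$ be smooth and strictly convex on $Q$ and tend to infinity at the boundary. One such function is $B(q)=\int_{\R^d}\exp(-\sup_{q'\in Q}\langle\zeta,q'-q\rangle)\,d\zeta$.

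For $\zeta\in\R^d$ and $t>0$, the function $V^*(q)-\langle\zeta,q\rangle+tB(q)$ has a unique minimizer $q\in Q$, which is continuous in $(\zeta,t)$. By the first-order condition, some $y(\zeta,t)\in F(q)$ has slope $\zeta-t\nabla B(q)$. It is determined by this slope and by its value $V^*(q)$ at $q$, so it is continuous too.

Fix $x\in F(q_0)$, let $x'\to x$ and $t\to0$, and write $y=y(\nabla x',t)$, with minimizer $q$. The function $y-x$ is nonnegative at $q$ and nonpositive at $q_0$, so
\[
t\,\langle\nabla B(q),q-q_0\rangle\le\langle\nabla x'-\nabla x,q-q_0\rangle\to0 .
\]
If $B\le C$ on the closed ball of radius $\eta$ about $q_0$, convexity gives $\langle\nabla B(q),q-q_0\rangle\ge\eta|\nabla B(q)|-C$. Hence $t\nabla B(q)\to0$ and $\nabla y\to\nabla x$. Since $y-x$ vanishes somewhere in the bounded set $Q$, we get $y\to x$. The maps $x\mapsto y(\nabla x,t)$ thus form a homotopy from the identity of $F$ to a map that factors through $\R^d$.
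\end{proof}

\begin{lemma}\label{lem:tree}
(a) Let $Z\subset F$ be finite. Join each $z\in Z$ to each component of $F\setminus Z$ whose closure contains it. The resulting graph is a tree, and $z$ disconnects two other points of $F$ exactly when it lies between their nodes.

(b) There is a nonempty finite $Z\subseteq A_Q$ such that each component of $F\setminus Z$ is either a chain or a set $Y$, called a \emph{body}, with these properties: $Y\setminus Z'$ is connected for every finite $Z'\subseteq A_Q$, and no nonempty open subset of $Y$ lies in a tame subset of $A_Q$ of dimension at most one. The blocks are the sets $A_Q\cap\cl Y$.
\end{lemma}

\begin{proof}
\emph{Part (a).} The components are finite in number and open in $F$, and the graph is connected because $F$ is. Let $z$ be joined to distinct components $Y$ and $Y'$. Take $\varepsilon>0$ smaller than the distance from $z$ to the rest of $Z$. Put $\rho(x)=(1-|x-z|/\varepsilon)^+$ on $Y$ and $\rho=0$ elsewhere. Then $\rho$ is continuous off $z$, and $e^{2\pi i\rho}$ is continuous on $F$. By Lemma~\ref{lem:contract}, $e^{2\pi i\rho}=e^{2\pi i\tilde\rho}$ for a continuous real $\tilde\rho$ with $\tilde\rho(z)=0$. On $F\setminus\{z\}$ the function $\rho-\tilde\rho$ is continuous and integer valued. Its limits at $z$ show that it is $1$ on $Y$ and $0$ on $Y'$. So $z$ disconnects $Y$ from $Y'$. A path in the graph that avoids $z$ gives a connected subset of $F\setminus\{z\}$, and both claims follow.

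\emph{Part (b).} Triangulate $F$ so that $A_Q$ is a union of simplices and contains a vertex. Call a simplex an \emph{arc} if it is one-dimensional, lies in $A_Q$, and is a face of no other simplex of $F$. Subdivide so that all arcs are smooth, and let $Z$ be the set of vertices in $A_Q$. By Fact~2, an endpoint of an arc that lies in $F$ lies in $Z$, so each arc is a component of $F\setminus Z$. By part (a), with one point added to $Z$, each point of an arc separates its two halves.

Let $Y$ be any other component. An action $x\in Y$ lies in a simplex of dimension at least two, or in a one-dimensional face of such a simplex of $F$. The open star in $F$ of the simplex containing $x$ stays connected when $x$ is removed, so $x$ does not disconnect $F$. By part (a), applied to $Z\cup Z'$, each point of $Y\cap Z'$ is then joined to just one component. Adding these points to their components partitions $Y$ into open sets, so $Y\setminus Z'$ has only one component. Next, every nonempty open subset of $Y$ meets a maximal simplex of $F$. That simplex is neither a point nor an arc, which gives the second property.

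No action $c$ separates two other actions $a,b\in\cl Y$. This was just shown if $c\in Y$, and otherwise $Y\cup\{a,b\}$ is connected and avoids $c$. Two actions in the closure of an arc are separated by a point of the arc. Two actions that lie in the closure of no common component are separated by a point of $Z$. Finally, because the graph is a tree, the closures of two components share at most one point of $F$, and actions that lie pairwise in common closures all lie in one closure. This identifies the blocks, and shows that the arcs are chains.
\end{proof}

These are the chains of Theorem~\ref{thm:rep}.

\subsection*{What alignment implies}

In the next three lemmas, $S$ is aligned. Take the exceptional sets in Assumption~\ref{ass} to be closed, and call a belief \emph{regular} if it lies outside the one in part (ii). A regular belief has a single optimal action.

\begin{lemma}\label{lem:chain}
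Each $a\in\BR_V(q)$, $q\in Q$, is the limit of the optimal actions at some regular beliefs $q_n\to q$. Moreover $\BR_S=\BR_V$ on $Q$, and \eqref{eq:chain} holds on each chain for some weight.
\end{lemma}

\begin{proof}
Choose $z$ that exposes the vertex $a$ of $F(q)$. Regular beliefs are dense, so Fact~3 gives the first claim. The optimal action at $q_n$ is also optimal for $S$, and by continuity $a\in\BR_S(q)$.

Let $c(t)$ be a chain, with marginal payoff $m(t)$. By the first-order condition, $R_{c(t)}$ lies in $\{q\in Q:m(t)\cdot q=0\}$. It is this whole section, because it disconnects $Q$. Near any $t_0$ we can therefore choose $d$ smooth curves of beliefs in $R_{c(t)}$ that span $m(t)^\perp$. By Fact~4, $\frac d{dt}S(c(t))=m\,\mu$ for a scalar distribution $\mu$.

To sign $\mu$, take $q_0\in R_{c(t_0)}$ and $q_1\in Q$ with $m(t_0)\cdot q_1>0$, and let $q_r=(1-r)q_0+rq_1$. The chain is open in $F$ and contains no mixture. So for $r$ near zero, $F(q_r)$ is a single point $c(t(r))$, with $t(\cdot)$ continuous. This function is injective, since $t(r)=t(r')$ for $r\ne r'$ would give $m(t(r))\cdot q_1=0$. For $r<r'$, both $c(t(r'))-c(t(r))$ and $S(c(t(r')))-S(c(t(r)))$ are negative at $q_r$ and positive at $q_{r'}$, and hence positive at $q_1$. Thus $t(\cdot)$ is increasing, and $S(c(t))\cdot q_1$ is continuous and strictly increasing near $t_0$. So $\mu$ is a positive measure with full support and no atoms.

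If $e$ is the limit of $m$ at an end of the chain, then $e\cdot m\ge1/2$ near that end. Since $e\cdot S$ is bounded, $\mu$ is finite.
\end{proof}

\begin{lemma}\label{lem:local}
(a) Near a belief at which $V^*$ is a regular branch of rank $j\ge2$, the objective agrees at all optimal actions with one homothety of positive scale.

(b) The same is true along the switching hypersurface near a regular switch.
\end{lemma}

\begin{proof}
Note first that if $S$ agrees with a homothety at two actions, one of which is the only optimal action at some belief, then the scale is positive.

\emph{Part (a).} Suppose only that $j\ge1$. By the constant rank theorem, the cone over $Q$ has local coordinates $(u,w)\in\R^j\times\R^{d+1-j}$ in which $\nabla V^*=x(u)$, an embedding. Homogeneity gives $q(u,w)\cdot\partial_ix(u)=0$. So as $w$ varies, $q(u,w)$ fills an open subset of the normal space at $x(u)$, and finitely many fixed values of $w$ give a local normal frame. By Fact~4, the derivatives of $S(x(u))$ are tangent. If $j\ge2$, stiffness gives the claim. If $j=1$, we obtain $dS(x(u))=\mu\,dx$ for a distribution $\mu$ in $u$.

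\emph{Part (b).} Let $W=\{f_1=f_2\}$. Let $H_i$ be the Hessian of $f_i$ and $j_i$ its rank. On $W$, write $x_i=\nabla f_i$, $s_i=S(x_i)$ and $g=x_1-x_2$, so that the tangent space of $W$ is $g^\perp$. By Fact~4, both $s_1$ and $s_2$ give the differential of $S^*$ along $W$. Hence
\[
s_1-s_2=\lambda g
\]
for a continuous function $\lambda$ on $W$.

Next, $ds_i=\mu_i\,dx_i$ on $W$ for some distribution $\mu_i$. If $j_i=0$, both differentials vanish. If $j_i\ge2$, part (a) on the side $\{f_i>f_{3-i}\}$ and continuity give the claim, with $\mu_i$ a positive constant. If $j_i=1$, then $x_i$ is a function of one coordinate $u$, and $u$ is a submersion on $W$ because $H_i$ does not vanish on $g^\perp$. The level sets of $u$ therefore cross $W$ and enter the side on which $x_i$ is the only optimal action. The identity from part (a) holds there, and we pull it back to $W$ by the submersion $u$.

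Differentiating $s_1-s_2=\lambda g$ along $W$ now gives
\begin{equation}\label{eq:switch}
(\mu_1-\lambda)\,dx_1-(\mu_2-\lambda)\,dx_2=g\,d\lambda .
\end{equation}
Pairing with tangent vector fields gives $(\mu_1-\lambda)H_1-(\mu_2-\lambda)H_2=0$ on $g^\perp$. By linear independence, $\mu_i=\lambda$ whenever $j_i\ge1$. So the left side of \eqref{eq:switch} vanishes, $\lambda$ is constant, and $s_1-\lambda x_1=s_2-\lambda x_2$ is constant. Finally $\lambda>0$, because either $j_1\ge2$ and $\lambda=\mu_1$, or $x_1$ is the only optimal action at some belief.
\end{proof}

\begin{lemma}\label{lem:block}
On each block, $S$ is a homothety of positive scale.
\end{lemma}

\begin{proof}
\emph{Step 1: a finite list.} The regular beliefs of rank at least two form a tame set. So do the beliefs with several optimal actions that lie outside the exceptional set of Assumption~\ref{ass}(iii). The homothety of Lemma~\ref{lem:local} is locally constant on each set, so only finitely many homotheties arise. (For finite $A$ this is clear for any $Q$.) Let $\mathcal H$ be their list.

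\emph{Step 2: edges.} Let $[a,b]$ be an edge of $F(q)$, exposed by $z$. Let $U_a$ and $U_b$ be small disjoint closed neighborhoods of $a$ and $b$. By Fact~3, there is a ball $B$ about $z$ such that, for all small $\varepsilon>0$, every optimal action on $q+\varepsilon B$ lies in $U_a\cup U_b$. The points of $q+\varepsilon B$ with an optimal action in $U_a$ form a relatively closed set, and likewise for $U_b$. These two sets cover the ball. Neither is the whole ball, by Fact~3 in the directions $z\pm\eta(a-b)$ for small $\eta$. Their intersection therefore disconnects the ball, and by Fact~1 it contains a switch outside the exceptional set.

So some member of $\mathcal H$ agrees with $S$ at a point of $U_a$ and at a point of $U_b$. Shrinking the neighborhoods, and using the finiteness of $\mathcal H$, we find a member that agrees with $S$ at $a$ and $b$.

\emph{Step 3: faces.} On a triangular face with vertices $a,b,c$, the scales of the edges satisfy $\lambda_{ac}(a-c)=\lambda_{ab}(a-b)+\lambda_{bc}(b-c)$. They are therefore equal, and so are the three homotheties. Any two edges of a polytope are linked by a sequence of two-dimensional faces. Hence, whenever $F(q)$ is not a point, one member of $\mathcal H$ agrees with $S$ at all its vertices. We can thus extend $S$ from $A_Q$ to a map $\sigma$ on $F$ by
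\[
\sigma\Bigl(\sum_it_ia_i\Bigr)=\sum_it_iS(a_i)
\]
for convex combinations of actions that are optimal together. This is well defined, since every representation of a point of $F(q)$ puts positive weight only on $\BR_V(q)$.

\emph{Step 4: $\sigma$ is continuous, and is one homothety near each mixture.} Let $x_n\in F(q_n)$ tend to $x\in F(q)$. Write $x_n$ as a convex combination of $d+2$ actions in $\BR_V(q_n)$. Along a subsequence the weights converge, and the actions converge in $A$. The limit actions with positive weight lie in $\BR_V(q)$. Since $S$ is bounded, and continuous on $A_Q$, we get $\sigma(x_n)\to\sigma(x)$ along the subsequence.

If $x$ is a mixture, two of these limit actions are distinct. So $F(q_n)$ is eventually not a point, and along a further subsequence its homothety is a fixed $h\in\mathcal H$. By continuity $h$ agrees with $S$ at those two actions, so it is the homothety of $F(q)$. As the sequence was arbitrary, both claims follow.

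\emph{Step 5: bodies.} The sets $F_h=\{x\in F:\sigma(x)=h(x)\}$, $h\in\mathcal H$, are closed in $F$ and together contain every mixture. Let $C$ be the closure of the set of optimal actions at regular beliefs of rank at most one. It is tame and has dimension at most one. By Lemma~\ref{lem:chain}, every action in $A_Q\setminus C$ lies in some $F_h$. The points of a body $Y$ that lie in no $F_h$ thus form an open subset of $Y$ contained in $C\cap A_Q$. By Lemma~\ref{lem:tree}(b), there are none.

Two distinct sets $F_h$ share at most one point. So the set $Z'$ of actions that lie in more than one of them is finite. Near each point of $Y\setminus Z'$, the map $\sigma$ is a single member of $\mathcal H$: at an action because the sets $F_h$ are closed, and at a mixture by Step~4. Since $Y\setminus Z'$ is connected and has no isolated points, it is the same member throughout. By continuity, that member agrees with $S$ on $A_Q\cap\cl Y$.
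\end{proof}

\subsection*{Proof of Theorem~\ref{thm:rep}}

Lemma~\ref{lem:tree} gives the blocks and chains. Lemmas~\ref{lem:chain} and~\ref{lem:block} give necessity in part (a), and uniqueness is clear from \eqref{eq:block} and \eqref{eq:chain}.

\emph{Existence.} Root the tree at some $r\in Z$, and orient each chain away from $r$. Reversing a chain changes neither \eqref{eq:chain} nor the values $\phi_{J,t}$, apart from relabeling. Let $r_X\in Z$ be the parent of the body of block $X$, and consider the route from $r$ to an action $b\in A_Q$. If it enters that body, let $b_X\in X$ be the action at which it leaves or ends, and otherwise let $b_X=r_X$. The route covers an initial part $(0,t_J(b))$, possibly empty, of each chain $J$. For a function that is continuous on $A_Q$, conditions \eqref{eq:block} and \eqref{eq:chain} are equivalent to
\begin{equation}\label{eq:sum}
S(b)=S(r)+\sum_X\lambda_X\,(b_X-r_X)+\sum_J\int_0^{t_J(b)}m_J\,d\mu_J .
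\end{equation}
For any scales and weights, this formula defines a bounded function on $A_Q$. It is continuous, being continuous on each block and on the closure in $A_Q$ of each chain. Give every action outside $A_Q$ a payoff vector that is worse than $S(r)$ at all beliefs. The next step shows that the result has maximizers and is aligned.

\emph{Sufficiency.} Fix $q\in Q$ and $v\in\BR_V(q)$. Either $v_X=v$, or $v_X$ separates $v$ from the other actions of $X$. If one of those actions beat $v_X$ at $q$, then $v$ would too, contrary to Lemma~\ref{lem:sides}. So $v_X$ is best in $X$ at $q$.

In the same way, a point of a chain other than $v$ separates $v$ from the points of the chain that lie beyond it, and none of them beats it at $q$. Hence $m_J(t)\cdot q\ge0$ for $t<t_J(v)$, and $m_J(t)\cdot q\le0$ for $t>t_J(v)$.

Thus $b=v$ maximizes every term of \eqref{eq:sum} at $q$ simultaneously. An action $b$ is therefore best for $S$ in $A_Q$ exactly when each $b_X$ is best in $X$ and each $m_J\cdot q$ vanishes between $t_J(b)$ and $t_J(v)$. This condition involves neither scales nor weights, and $V$ itself has the form \eqref{eq:sum}. So $S$ and $V$ have the same best actions in $A_Q$, which completes part (a).

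\emph{Part (b).} Evaluating \eqref{eq:sum} at $v$ gives
\[
S^*(q)=S(r)\cdot q+\sum_X\lambda_X\Bigl[\sup_{a\in X}a\cdot q-r_X\cdot q\Bigr]+\sum_J\int_0^{\ell_J}(m_J(t)\cdot q)^+\,d\mu_J(t)
\]
on $Q$, and by continuity on $\cl Q$. The linear terms contribute nothing to the value of an experiment.

\emph{Part (c).} If no action separates the range, $A_Q$ is a block, and \eqref{eq:block} is exactness. If some action does, then by Lemma~\ref{lem:tree} there is a chain or there are two blocks. Choose a weight that is not a multiple of Lebesgue measure, or two unequal scales. By uniqueness, the resulting aligned objective is not exact. \qed

\medskip
Gans and Holden state alignment on $\cl Q$. For finite $A$, the sufficiency argument applies unchanged to $q\in\cl Q$ and any $v$ that is best in $A_Q$, so their statement at boundary beliefs also follows.

\subsection*{Stiff surfaces}

\begin{lemma}\label{lem:stiff}
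Let $2\le j\le d-2$, or $3\le j=d-1$. There is a nonzero polynomial $\Pi$ in the derivatives of orders one to five of a smooth map $x:\R^j\to\R^{d+1}$ such that $x$ parametrizes a stiff surface near any point at which $\Pi\ne0$. The condition $\Pi\ne0$ is invariant under linear automorphisms of $\R^{d+1}$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to an open set of jets.} The derivatives of a map $\sigma$ are tangent when $\partial_i\sigma\wedge\partial_1x\wedge\dots\wedge\partial_jx=0$ for all $i$. Differentiating these equations up to four times gives linear equations in the derivatives of $\sigma$ of orders one to five, with a matrix $\mathsf M$. Let $\mathsf N$ be the matrix of the linear equations, given by $2\times2$ minors, which say that $D\sigma$ is a multiple of $Dx$. Both matrices are polynomial in the $5$-jet of $x$. The later steps show that
\begin{equation}\label{eq:ker}
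\ker\mathsf M\subseteq\ker\mathsf N\quad\text{on a nonempty open set of $5$-jets.}
\end{equation}
A polynomial matrix has its maximal rank on a dense open set. So by \eqref{eq:ker}, appending $\mathsf N$ to $\mathsf M$ does not raise the maximal rank $\rho$. Let $\Pi$ be the sum of the squares of the $\rho\times\rho$ minors of $\mathsf M$, multiplied by $\det(Dx^\top Dx)$. The condition $\Pi\neq0$ has the stated invariance.

Where $\Pi\ne0$, the rows of $\mathsf N$ are locally combinations of the rows of $\mathsf M$ with smooth coefficients. Every distributional solution therefore has $D\sigma=\lambda Dx$ for a distribution $\lambda$. Equality of mixed derivatives gives $\partial_l\lambda\,\partial_ix=\partial_i\lambda\,\partial_lx$. Since $j\ge2$, $\lambda$ is constant and $\sigma$ is a homothety.

The inclusion in \eqref{eq:ker} is invariant under reparametrization, so it is enough to find an open set of jets, at $u=0$, of graphs $x(u)=(u,\Phi_1(u),\dots,\Phi_{d+1-j}(u))$. Write $O_r$ for a smooth term that is $O(|u|^r)$. An element of $\ker\mathsf M$ is the jet of a smooth $\sigma=(s,w)$ with $dw_\alpha=\nabla\Phi_\alpha\cdot ds+O_5$. Taking exterior derivatives,
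\begin{equation}\label{eq:sym}
\Phi_\alpha''\,Ds\ \text{ is symmetric up to }O_4,\text{ for every }\alpha,
\end{equation}
where $\Phi_\alpha''$ is the Hessian. We must deduce that $Ds(0)$ is scalar.

\emph{Step 2: the case $j\le d-2$.} Let the first three Hessians at zero be the identity, $\Lambda=\operatorname{diag}(1,\dots,j)$, and the matrix of ones. Then \eqref{eq:sym} forces $Ds(0)$ to be, in turn, symmetric, diagonal and scalar. Scalar matrices always solve these linear equations, so they remain the only solutions for nearby Hessians.

\emph{Step 3: an obstruction when $j=d-1\ge3$.} Suppose that $\Phi_1''$ is invertible and that $C=(\Phi_1'')^{-1}\Phi_2''$ is near $\Lambda$. Let $v_1,\dots,v_j$ be its eigenvector fields, with $v_i$ near the $i$th unit vector and its $i$th coordinate equal to one. Write $v_if$ for the derivative of $f$ along $v_i$, and define $\Gamma$ by $v_iv_l=\sum_m\Gamma_{il}^mv_m$.

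By \eqref{eq:sym}, $Ds$ commutes with $C$ up to $O_4$. So $v_is=\theta_iv_i+O_4$ for smooth functions $\theta_i$. Comparing components in $v_i(v_ls)-v_l(v_is)=\sum_m(\Gamma_{il}^m-\Gamma_{li}^m)\,v_ms$ gives
\begin{align}
v_i\theta_l&=(\theta_i-\theta_l)\,\Gamma_{li}^l+O_3&&(i\ne l),\label{eq:pde}\\
(\theta_2-\theta_m)\,\Gamma_{12}^m&=(\theta_1-\theta_m)\,\Gamma_{21}^m+O_3&&(m\ge3).\label{eq:alg}
\end{align}
Suppose that $\Gamma_{12}^m(0)>0>\Gamma_{21}^m(0)$ for all $m\ge3$. Put $\delta=\theta_2-\theta_1$, $\tau_1=0$, $\tau_2=1$ and $\tau_m=\Gamma_{12}^m/(\Gamma_{12}^m-\Gamma_{21}^m)\in(0,1)$. Then \eqref{eq:alg} gives $\theta_m=\theta_1+\tau_m\delta+O_3$ for all $m$.

For each $i$, let $l$ and $m$ be the two smallest indices other than $i$. Subtracting \eqref{eq:pde} for $m$ from \eqref{eq:pde} for $l$ gives $v_i\delta=\alpha_i\delta+O_2$, where
\[
\alpha_i=\frac{(\tau_i-\tau_l)\Gamma_{li}^l-(\tau_i-\tau_m)\Gamma_{mi}^m-v_i(\tau_l-\tau_m)}{\tau_l-\tau_m}.
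\]
Computing $v_1(v_2\delta)-v_2(v_1\delta)$ in two ways gives $K(0)\,\delta(0)=0$, where
\[
K=v_1\alpha_2-v_2\alpha_1-\sum_i(\Gamma_{12}^i-\Gamma_{21}^i)\,\alpha_i .
\]
If $K(0)\ne0$, all the $\theta_i(0)$ are equal, and $Ds(0)$ is scalar. The conditions imposed in this step are open conditions on the $5$-jet of $(\Phi_1,\Phi_2)$, so it remains to meet them once.

\emph{Step 4: an example.} Define polynomials $\varphi_1$ and $\varphi_2$ by $\varphi_2-l\varphi_1=\psi_l$ for $l=1,2$, where
\[
\psi_1=-u_1u_2\sum_{m\ge3}(1-m)u_m,\qquad
\psi_2=\Bigl(u_1u_2+\frac{u_1^2u_2^2}4\Bigr)\sum_{m\ge3}(2-m)u_m .
\]
Let $\Phi_1=\frac12|u|^2+\varepsilon\varphi_1$ and $\Phi_2=\frac12u^\top\Lambda u+\varepsilon\varphi_2$. Then $C=\Lambda+\varepsilon(\varphi_2''-\varphi_1''\Lambda)+O(\varepsilon^2)$. For $l=1,2$ and $m\ne l$, the $m$th coordinate of $v_l$ is therefore $\varepsilon\,\partial_l\partial_m\psi_l/(l-m)+O(\varepsilon^2)$. Every $\Gamma$ is $O(\varepsilon)$, and for $m\ge3$
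\[
\Gamma_{12}^m=\varepsilon(1+u_1u_2)+O(\varepsilon^2),\qquad\Gamma_{21}^m=-\varepsilon+O(\varepsilon^2).
\]
These functions are analytic in $(u,\varepsilon)$ near zero, so the following limits hold with all derivatives in $u$. As $\varepsilon\downarrow0$,
\[
\tau_3\to\tau=\frac{1+u_1u_2}{2+u_1u_2},\qquad\alpha_1\to-\partial_1\log(1-\tau),\qquad\alpha_2\to-\partial_2\log\tau,
\]
and $\alpha_i\to0$ for $i\ge3$. Hence $K\to-\partial_1\partial_2\log(1+u_1u_2)$, which is $-1$ at zero. Any small $\varepsilon>0$ meets the conditions of Step~3.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:dim}(a)}

Write $V=V_0+p$. Partition $A$ into finitely many cells $\Sigma$, with fixed tame analytic charts, on which $V_0$ is analytic. By \eqref{eq:dim}, each cell has dimension $j\le d-1$, and Lemma~\ref{lem:stiff} applies if $j\ge2$.

\emph{Step 1: counting dimensions.} Polynomials of degree at most $r(l+1)-1$ can take any $l$-jets at $r$ distinct points. So the linear map from $p$ to its $5$-jets at two points is onto, as is the map to its $1$-jets at $d+2$ points. Consider a tame condition on a belief, $r$ distinct points of $\R^N$ and such jets, and suppose that it has codimension at least $rN+c$. Its preimage in the space of beliefs, points and polynomials has the same codimension. By Fact~1, for $p$ outside a closed null set, the beliefs at which the condition can be met form a tame set of dimension at most $d-c$.

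\emph{Step 2: critical and bad triples.} Consider triples $(q,a,\xi)$ of a belief, a point of $\R^N$ and a $5$-jet of $p$ at that point. Let $\mathcal C_\Sigma$ be the set of triples for which $a\in\Sigma$ and $a$ is a critical point of $V\cdot q$ on $\Sigma$. It has codimension $(N-j)+j=N$, and the condition involves only the $1$-jet. Every optimal action gives such a \emph{critical} triple. Call a triple in $\mathcal C_\Sigma$ \emph{bad} if any of the following holds:
\begin{enumerate}
\item[(1)] the critical point is degenerate, or $V|_\Sigma$ is not an immersion at $a$;
\item[(2)] $j\ge2$ and $\Pi$ vanishes on the jet of $V|_\Sigma$ at $a$;
\item[(3)] the triple lies in the closure of $\mathcal C_{\Sigma'}$ for another cell $\Sigma'$.
\end{enumerate}
For fixed $(q,a)$, the critical jets form an affine space, and (1) and (2) define proper algebraic subsets of it. To see this for (2), take a jet with $\Pi\ne0$ and move its tangent space into $q^\perp$ by a linear automorphism. The triples in (3) lie in $\cl\mathcal C_{\Sigma'}\setminus\mathcal C_{\Sigma'}$. So bad triples have codimension at least $N+1$. Neither being critical nor being bad involves the value $p(a)$, so conditions on values add their full codimension.

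\emph{Step 3: part (i) of the assumption.} Let $2\le r\le d+2$. For $r$ payoff vectors to tie at $q$ has codimension $r-1$. For their $r-1$ differences in $q^\perp$ to be linearly dependent has further codimension $d-r+2$. Apply Step~1 to $r$ critical points, with $c=d+1$. For generic $p$, it shows that at every belief the optimal actions have affinely independent payoff vectors.

\emph{Step 4: part (ii).} Suppose that no optimal action at $q$ gives a bad triple. By the implicit function theorem, each optimal action $a_i$ continues to a unique nearby critical point $a_i(q')$ on its cell. Since (3) fails, every optimal action at $q'$ near $q$ is one of these. So near $q$, $V^*$ is the maximum of the smooth functions $f_i(q')=V(a_i(q'))\cdot q'$. Writing $x_i$ for $V$ in the chart of the cell, $f_i$ has gradient $V(a_i(q'))$ and Hessian
\[
H_i=-Dx_i\,(q'\cdot D^2x_i)^{-1}Dx_i^\top .
\]
Its rank is the dimension $j_i$ of the cell, and by Lemma~\ref{lem:stiff} $f_i$ is a regular branch. A bad triple, or a tie between two critical points, has $c=1$ in Step~1. This gives part (ii).

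\emph{Step 5: part (iii).} A tie among three critical points has $c=2$. So does a tie between two, one of which is bad. It remains to treat a tie between two that are not bad, with $g=V(a_1)-V(a_2)\neq0$, at which the nonzero Hessians are linearly dependent on $g^\perp$.

For fixed $(q,a_1,a_2)$, the pairs of jets that are critical and tie form an affine space. After clearing denominators, dependence is an algebraic condition on that space. It therefore has $c=2$ if it fails for one pair of jets. Choose $g\ne0$ in $q^\perp$, and let $L=q^\perp\cap g^\perp$, which has dimension $d-1\ge j_i$. By the formula above, $H_i$ can be any positive semidefinite matrix of rank $j_i$ with range in $L$. If $j_i\ge1$, its restriction to $g^\perp$ is not zero. If both ranks are positive, then $k\ge1$, so \eqref{eq:dim} gives $\dim L\ge2$, and the two restrictions can be chosen not to be proportional. \qed

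\subsection*{Proof of Theorem~\ref{thm:dim}(b)}

The first two cases use one observation. Suppose that $A$ is a box and that, for all $q\in\cl Q$, the function $V\cdot q$ has a negative definite Hessian and an interior maximizer. Let $T$ be smooth, and suppose that for each $q\in Q$ this maximizer is a critical point of $T\cdot q$. Then $S=V+\varepsilon T$ is aligned for small $\varepsilon$, because $S\cdot q$ is strictly concave with the same critical point. A cutoff function shows that $T$ need only be constructed near $\cl A_Q$.

\emph{Case 1: $k\ge d$.} Choose affine coordinates $y$ on $\aff Q$ with $\cl Q\subset(-1,1)^d$. Let $A=[-2,2]^d$ and $V_0(a)\cdot q=a\cdot y-|a|^2/2$. For $V$ near $V_0$, the optimal action $a(y)$ is a diffeomorphism near $\cl Q$. Each action is optimal at no more than one belief, so none separates the range. Take a smooth $\psi$ that is not, on $Q$, a multiple of $V^*$ plus an affine function. Let $T(a(y))$ be the affine function tangent to $\psi$ at $y$. The observation applies, and $S^*=V^*+\varepsilon\psi$ on $Q$, so $S$ is not exact.

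\emph{Case 2: $(k,d)=(2,3)$.} Choose linear coordinates $(z_1,z_2,w_1,w_2)$ for beliefs such that the four functionals $w_i\pm z_i$ are positive on $\cl Q$. Let $A=[-4,4]^2$ and
\[
V_0(a)\cdot q=\sum_{i=1}^2\bigl(z_ia_i-w_ia_i^2/2\bigr).
\]
For $V$ near $V_0$, the maximizers lie in $(-1,1)^2$. The beliefs at which an action is optimal satisfy two independent first-order conditions, so no action separates the range.

In the dual coordinates, the payoff surface is a graph $(u,\Phi_1(u),\Phi_2(u))$ over $[-3,3]^2$. The matrix $(\Phi_1''+\Phi_2'')^{-1}\Phi_1''$ is $C^1$-close to $\operatorname{diag}(1,0)$. Its two eigenvector fields are thus $C^1$-close to the coordinate fields, and they are orthogonal for both Hessians. Their integral curves are the coordinate lines of smooth coordinates $(y_1,y_2)$ close to $u$, in which $\cl A_Q$ lies inside the square $[-2,2]^2$. In these coordinates, orthogonality says that
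\[
\partial_1\partial_2V=\alpha\,\partial_1V+\beta\,\partial_2V
\]
for smooth scalar functions $\alpha$ and $\beta$. Fix an optimal action $y^0$. Successive approximation gives a smooth solution, on the square, of the linear Volterra system
\[
\theta_1=1+\int_{y_2^0}^{y_2}\alpha\,(\theta_2-\theta_1)\,dy_2,\qquad
\theta_2=\int_{y_1^0}^{y_1}\beta\,(\theta_1-\theta_2)\,dy_1 .
\]
Both $\partial_2(\theta_1\partial_1V)$ and $\partial_1(\theta_2\partial_2V)$ equal $\alpha\theta_2\,\partial_1V+\beta\theta_1\,\partial_2V$. So there is a smooth $T$ with $\partial_iT=\theta_i\,\partial_iV$, and the observation applies. The set $A_Q$ is open, because the optimal action is a submersion in the belief. Since $\theta_1\ne\theta_2$ at $y^0$, $S$ is not exact.

\emph{Case 3: $(k,d)=(1,2)$.} Choose affine coordinates $(y,z)$ with $[-1,1]^2\subset Q\subset B=[-R,R]^2$. Let the actions be $(\pm,t)$ with $|t|\le3R$, and let
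\[
V_0(\pm,t)\cdot q=\pm My+tz-(1\pm y)\,t^2/2 .
\]
For large $M$, the following hold on $B$, for $V_0$ and for all nearby $V$. Only actions with the sign $\pm$ are optimal where $\pm y\ge1/2$. Where $\pm y\ge-1/2$, the payoff of $(\pm,t)$ is strictly concave in $t$, with an interior maximizer and a maximum $f_\pm$. On $|y|\le1/2$, the difference $f_+-f_-$ has a positive derivative in $y$, and it vanishes on a smooth curve $q(z)$ close to $\{y=0\}$. Along this curve, the maximizers $t_\pm(z)$ are $C^1$-close to $z$.

The beliefs at which $(\pm,t)$ is optimal lie on the line given by its first-order condition. That line passes close to $(\mp1,0)\in Q$, where the action is not optimal. A proper subset of a chord does not disconnect $Q$, so no action separates the range.

Let $x_\pm(z)=V(\pm,t_\pm(z))$ and $g=x_+-x_-$. The vectors $x_+'$, $x_-'$ and $g$ lie in the plane $q(z)^\perp$. For $V_0$, the vectors $x_\pm'(z_0)$ are the affine functions $z-z_0\mp z_0y$, which are independent when $z_0\ne0$. So near $z=1/2$ there are smooth $\alpha_\pm$ with $g=\alpha_+x_+'-\alpha_-x_-'$. Let $\chi\not\equiv0$ be smooth and supported near $1/2$, and define
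\[
T_\pm(z)=\int_0^z(\chi+\chi'\alpha_\pm)\,x_\pm'\,dz .
\]
Then $T_+'-T_-'=\chi g'+\chi'g$, so $T_+-T_-=\chi g$. Put $T(\pm,t_\pm(z))=T_\pm(z)$, extend $T$ as a constant beyond each end, and let $S=V+\varepsilon T$.

For small $\varepsilon$, $\partial_tS$ is a positive multiple of $\partial_tV$, so the best setting of each dial is unchanged wherever that dial can be chosen. The sign that is chosen where $|y|\ge1/2$ is also unchanged. On $|y|\le1/2$, the difference between the two maxima still increases strictly in $y$. It still vanishes at $q(z)$, because $\chi\,g\cdot q(z)=0$. So $S$ is aligned.

Finally, $S=V$ at the optimal actions $(+,t)$ with $t$ near zero, so exactness would require $T=0$ on $A_Q$. This contradicts $T_+-T_-=\chi g\not\equiv0$. \qed

\end{document}
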